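\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Bsp}{B^{\mathrm{spin}}}
\newcommand{\Bst}{B^{\mathrm{str}}}

\begin{document}
\title[Witten Genera and Locally Toric Manifolds]{Witten Genera, Transgression and Locally Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational string bordism classes of $2n$-manifolds with a standard action of an $n$-torus that is defined only up to automorphisms of the torus. They are the classes whose elliptic genus vanishes. Their Witten genera are the modular forms divisible by $\Delta^2$. Thus the vanishing of the Witten genus predicted for quasitoric manifolds fails for local torus actions, and it first fails in dimension $48$.
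\end{abstract}

\maketitle

\section{Introduction}

The Witten genus assigns a modular form to each closed string manifold, that is, to each closed spin manifold with $\frac12p_1=0$ [20, 22]. It is closely tied to symmetry. By work of Liu [12] and Dessai [6], it vanishes if $SU(2)$ acts nontrivially. Wiemeler [18] proved that it vanishes if a torus of rank greater than the second Betti number acts effectively. Liu [12] asked whether a circle action is already enough, and Stolz [16] conjectured that positive Ricci curvature is enough.

The natural test case is that of maximal rank, where an $n$-torus acts on a $2n$-manifold with a fixed point. The best known examples are the quasitoric manifolds of Davis and Januszkiewicz [5]. Wiemeler [19] pointed out that the Witten genus of every string quasitoric manifold would vanish if Liu's question had a positive answer. The same would follow from the Stolz conjecture together with a conjecture of Bazaikin and Matvienko [1]. Using among other things a result of Shen [15], he proved the vanishing for toric Fano manifolds and for torus manifolds with an invariant metric of nonnegative sectional curvature.

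In this paper we solve the local form of this problem. Yoshida [21] studied manifolds that look locally like $\CC^n$ with its standard torus action, the local actions being identified by automorphisms of the torus. In Section 2 we recall how to construct such manifolds, which we call locally toric. Our main result, Theorem 5.1, says that a rational string bordism class has a nonzero multiple represented by a locally toric manifold if and only if its Ochanine elliptic genus vanishes. Theorem 5.2 then identifies the space spanned by the Witten genera of these manifolds with
$$\Delta^2\cdot\QQ[E_4,E_6].$$
In particular, there is a connected locally toric string manifold of dimension $48$ with nonzero Witten genus, and there is none of smaller dimension.

The necessity of the condition is proved in Section 3. For global actions it is a classical consequence of the rigidity theorem [3, 8]. We reduce the local case to the global one by a connectivity argument of the kind introduced by Maazen [13] and van der Kallen [9].

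The main work is the converse, in Section 4. We start with spin quasitoric manifolds and build a string structure one stratum at a time, in the manner of Conner and Floyd [4]. On each torus fiber, the Chern--Simons transgression singles out a preferred string structure. The obstructions to fitting these together lie in cohomology groups of arithmetic groups. By a theorem of Li and Sun [11] almost all of these groups vanish, and we show that what remains is detected by characteristic numbers containing $p_1$. In Section 5 we deduce the main theorems and write down the $48$-dimensional class.

Our construction needs the freedom to introduce monodromy. It does not decide the problem for quasitoric manifolds themselves, and it has no consequence for the Stolz conjecture. We return to this in Section 6.

\section{Construction of locally toric manifolds}

Let $T=\RR^n/\ZZ^n$ with $n\ge1$. Let $P$ be a compact manifold with corners, and let $Y\to P$ be a bundle with fiber $T$ and structure group $T\rtimes GL_n(\ZZ)$. Denote by $\Lambda$ the associated local system of lattices. Locally, the torus $\Lambda_\RR/\Lambda$ acts on $Y$.

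Suppose that each local facet of $P$ carries a parallel section $\pm\lambda$ of $\Lambda$, given up to sign. We require that wherever $k$ local facets meet, their vectors $\lambda_1,\dots,\lambda_k$ extend to a basis of $\Lambda$. Near such a point, choose defining functions $\rho_1,\dots,\rho_k$ for these facets and form the cut (cf. [10])
\begin{equation}\label{cut}
\{(y,z)\in Y\times\CC^k:\ |z_i|^2=\rho_i(y),\ 1\le i\le k\}/T^k .
\end{equation}
Here $T^k$ acts on $Y$ through the $\lambda_i$ and on $\CC^k$ by the inverse of the standard action. Changing $\rho_i$ rescales $z_i$, and changing the sign of $\lambda_i$ conjugates $z_i$. Where $\rho_i>0$, the variable $z_i$ can be eliminated together with the $i$-th circle. So the pieces (\ref{cut}) glue to a smooth manifold $M$ with a projection $\pi:M\to P$.

\begin{definition}
If $\dim P=n$, the closed $2n$-manifold $M$ is called {\bf locally toric}. It need not be connected.
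\end{definition}

If $Y=P\times T$, then $T$ acts on $M$. If moreover $P$ is a simple polytope, then $M$ is quasitoric. An orientation of $M$ is the same as an orientation of $TP\oplus\Lambda_\RR$. If $\dim P=n+1$ and part of $\partial P$ is left without vectors, the same construction gives a bordism.

The fiber of $\pi$ over a corner of codimension $k$ is an orbit $O=T/T^k$ of the local action, and $\tau=TM|_O$ is a $T$-equivariant bundle. Fix a point $o\in O$. The action trivializes the pullback of $\tau$ to $T$. Comparing this trivialization with a spin structure on $\tau$ gives an element
$$\xi\in H^1(T;\ZZ/2)=\Hom(\Lambda,\ZZ/2).$$

\begin{lemma}\label{spin}
One has $\xi(\lambda_i)=1$ for $1\le i\le k$. The spin structures on $\tau$ extending a given one at $o$ correspond bijectively to the homomorphisms $\xi$ with this property.
\end{lemma}

\begin{proof}
The circle generated by $\lambda_i$ fixes $o$ and acts on $\tau_o$ by rotating one plane once. This loop does not lift to the spin group, so $\xi(\lambda_i)=1$. The bundle $\tau$ is trivial, since a complement of $T^k$ in $T$ acts simply transitively on $O$. Hence both sets are torsors under $H^1(O;\ZZ/2)$, and the correspondence is equivariant.
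\end{proof}

If $M$ is spin, $\xi$ is a parallel section of $\Hom(\Lambda,\ZZ/2)$ over $P$.

We call a locally toric manifold {\bf marked} if $Y=\Lambda_\RR/\Lambda$, the boundary of $P$ is divided into embedded facets $F_1,\dots,F_m$, and a sign of $\lambda_i$ is chosen along each $F_i$. The $F_i$ may be empty or disconnected. For $I\subset\{1,\dots,m\}$, put
$$F_I=\bigcap_{i\in I}F_i,\qquad M_I=\pi^{-1}(F_I),$$
with $F_\emptyset=P$. Then $M_I$ is a closed submanifold of codimension $2|I|$. Its normal bundle is a sum of complex line bundles $L_i$, $i\in I$. Let $v_i\in H^2(M;\ZZ)$ be the class dual to $M_{\{i\}}$, so that $v_i$ restricts to $c_1(L_i)$. For a quasitoric manifold one has (cf. [5])
\begin{equation}\label{DJ}
p(M)=\prod_{i}(1+v_i^2).
\end{equation}

\section{The elliptic genus of spin locally toric manifolds}

Let $\varphi:\Omega_*^{SO}\otimes\QQ\to\QQ[\delta,\varepsilon]$ be the elliptic genus [14]. Its characteristic series is $x/f(x)$, where $f=x+\cdots$ is the odd solution of
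\begin{equation}\label{ell}
f'^2=1-2\delta f^2+\varepsilon f^4 .
\end{equation}
We use the following consequence of the rigidity theorem (cf. [3, 8]). If a circle acts on a closed connected spin manifold with a fixed component of codimension $2$, then the action is of odd type and the elliptic genus of the manifold is zero.

The next lemma is a variant of the connectivity theorems in [9, 13].

\begin{lemma}\label{conn}
Let $\Lambda$ be a lattice of rank $n\ge1$ and $H$ a proper subgroup. Let $(\lambda_a)_{a\in A}$ be a family of primitive vectors, with repetitions allowed, containing up to sign every primitive vector outside $H$. Let $K(A)$ be the complex whose simplices are the sets $\{a_1,\dots,a_k\}$ for which $\lambda_{a_1},\dots,\lambda_{a_k}$ extend to a basis. Then $K(A)$ is $(n-2)$-connected.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the complex is nonempty. Let $n\ge2$. We add the vertices one at a time. The link of a new vertex $v$ among the earlier ones is a complex of the same form for $\Lambda/\ZZ v$. Once the complex built so far is $(n-2)$-connected, it stays so provided that the earlier vertices give every primitive vector of $\Lambda/\ZZ v$ outside some proper subgroup $H'$. Indeed, the link is then $(n-3)$-connected by induction.

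Choose a primitive vector $e\notin H$ and a surjection $\ell:\Lambda\to\ZZ$ with $\ell(e)=0$. First add one vertex for each pair of opposite primitive vectors outside $H$, in order of increasing $|\ell|$. There is such a vector with $\ell=1$, because $v$ and $v+e$ cannot both lie in $H$. The first of them cones off all the vertices with $\ell=0$, so at that stage the complex is contractible.

Let $v$ be a later vertex, and put $R=|\ell(v)|$. Consider a primitive vector of $\Lambda/\ZZ v$. If $\ell$ is not divisible by $R$ on its lifts, then two of these lifts satisfy $|\ell|<R$. They differ by $v$, so one of them lies outside $H$. Otherwise there is a lift in $\ker\ell$, and it is an earlier vertex unless it lies in $H$. So we may take $H'$ to be the image of $H\cap\ker\ell$. This subgroup is proper, because $\ker\ell$ injects into $\Lambda/\ZZ v$ and $e\notin H$.

Finally add the remaining vertices $v$. Take $H'=H/\ZZ v$ if $v\in H$, and $H'=0$ otherwise.
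\end{proof}

\begin{theorem}\label{vanish}
If $M$ is a spin locally toric manifold, then $\varphi(M)=0$.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected. If $\partial P=\emptyset$, then $TM$ is pulled back from $P$ and all Pontryagin numbers vanish. Otherwise $\xi\neq0$, and the structure group of $Y$ reduces to $G=T\rtimes\Gamma$, where $\Gamma\subset GL_n(\ZZ)$ is the stabilizer of $\xi$. Let $K$ be the complex of Lemma \ref{conn} whose vertices are the pairs $\pm\lambda$ of primitive vectors with $\xi(\lambda)=1$. It is $(n-2)$-connected, and $G$ acts on it through $\Gamma$. We regard the cone $cK$ as the space of nonnegative functions on the vertices whose support is empty or a simplex.

Consider triples $(Q,E,f)$ of the following kind. The manifold $Q$ is compact of dimension $n$, and $E\to Q$ is a principal $G$-bundle with an orientation of $TQ\oplus\Lambda_\RR$. The map $f=(f_\lambda):E\to cK$ is equivariant and satisfies $\max f_\lambda>1$ over $\partial Q$. The bordism group of such triples is
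$$\Omega=\Omega_n(BG,\,EG\times_GK),$$
with orientations twisted by the determinant.

After a small homotopy, the $f_\lambda$ are smooth and the hypersurfaces $f_\lambda=1$ are in general position. Then $P_f=\{\max f_\lambda\le1\}\subset Q$ is a manifold with corners whose local facets carry vectors $\pm\lambda$. It defines an oriented locally toric manifold $M_f$. The same applies to bordisms, so we obtain a homomorphism $\Omega\to\Omega_{2n}^{SO}$. The class of $M$ lies in its image. To see this, let $Q$ be a slight enlargement of $P$. Let $f_\lambda$ be supported near the facets carrying $\pm\lambda$, and let it cross the value $1$ along them.

The homology of $(cK,K)$ vanishes below degree $n$. By the Serre spectral sequence, the twisted rational homology of $(BG,EG\times_GK)$ also vanishes below degree $n$, and in degree $n$ it is a quotient of $H_n(cK,K;\QQ)$. Hence $\Omega\otimes\QQ$ is a quotient of the rational framed bordism of $(cK,K)$. It therefore suffices to prove $\varphi(M_f)=0$ when $Q$ is stably parallelizable and $E$ is trivial.

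In this case $T$ acts on $M_f$, and we can apply (\ref{cut}) globally, using the finitely many nonconstant functions $1-f_\lambda$. This shows that $TM_f$ is stably a sum of line bundles with Chern classes $v_\lambda$, and that $\sum_\lambda\mu(\lambda)v_\lambda=0$ for each $\mu\in\Hom(\ZZ^n,\ZZ)$. Taking $\mu\equiv\xi \pmod 2$ gives $w_2(M_f)=0$. Each component of $M_f$ is either the product of $T$ with a closed manifold, or has a circle action with a fixed component of codimension $2$. Thus $\varphi(M_f)=0$.
\end{proof}

\section{Transgression along the fibers and string structures}

We begin with a single orbit $O=T/T^k$ and a $T$-equivariant real bundle $\tau$ over it. An {\bf equivariant framing} of $\tau$ is an equivariant isomorphism $\tau\oplus\RR^r\to O\times U$, where $U$ is a representation of $T$ with a chosen basis. We call a string structure on $\tau$ {\bf standard} if it is homotopic to one induced by an equivariant framing. This property is preserved by automorphisms of $T$ and by pullback along equivariant maps of orbits.

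\begin{lemma}\label{standard}
Every spin structure on $\tau$ lifts to a standard string structure, and this lift is unique up to homotopy.
\end{lemma}

\begin{proof}
An equivariant framing exists, since $T$ acts on $\tau_o$ through a projection $T\to T^k$. We may change its orientation, and we may rotate a trivial summand $\RR^2$ by any character of $O$. This produces all spin structures.

Two equivariant framings differ by a map $g:O\to GL_N(\RR)$. If they induce the same spin structure, the two string structures differ by a class in $H^3(O;\ZZ)$. Its real image is a constant multiple of the class of $\operatorname{tr}(g^{-1}dg)^3$, the Chern--Simons form of the two flat connections given by the framings. The pullback of $g$ to $T$ has the form $t\mapsto\rho_2(t)\,a\,\rho_1(t)^{-1}$, where $\rho_1,\rho_2$ are representations and $a$ is constant. The Chern--Simons class is additive under pointwise products. It vanishes for $\rho_i$, because $\rho_i^{-1}d\rho_i$ takes values in an abelian Lie algebra. Since $H^3(O;\ZZ)$ injects into $H^3(T;\RR)$, the two string structures are homotopic.
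\end{proof}

Next we consider a whole stratum. Fix $0\le k\le n$ and put $j=n-k$. Write $\ZZ^n=\ZZ^k\oplus V$. The stabilizer of the first $k$ basis vectors is
$$\Gamma_k=\Hom(V,\ZZ^k)\rtimes GL(V).$$
Over $BO\times B\Gamma_k$ there is a bundle with fiber $O=T/T^k=V_\RR/V$. Its total space carries the stable bundle
$$\tau=\zeta\oplus V_\RR\oplus L_1\oplus\dots\oplus L_k,$$
where $\zeta$ is the universal stable bundle and the $L_i$ are associated with $T\to T/T^k$. Let
$$\Bst_k\longrightarrow\Bsp_k\longrightarrow BO\times B\Gamma_k$$
be the fibrations whose fibers over a point of $BO\times B\Gamma_k$ are, respectively, the spaces of standard string structures and of spin structures on $\tau$ over the corresponding torus.

We regard these spaces as tangential structures by means of $\zeta$. Thus a $\Bsp_k$-structure on a manifold $F$ consists of a $\Gamma_k$-local system, which gives a torus bundle $Z(F)\to F$, and a spin structure on $TZ(F)\oplus\bigoplus L_i$. A lift to $\Bst_k$ is a compatible string structure that is standard on each fiber.

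Let $(F,\partial F)$ represent a class in the relative bordism group $\Omega_j(\Bsp_k,\Bst_k)$. The string structure over $\partial F$ gives a relative class $\frac12p_1\in H^4(Z(F),Z(\partial F))$. For each homogeneous polynomial $g$ of degree $j-2$ in $k$ variables we obtain a bordism invariant
\begin{equation}\label{Ng}
N_g(F)=\int_{(Z(F),Z(\partial F))}\tfrac12p_1\cdot g\bigl(c_1(L_1),\dots,c_1(L_k)\bigr).
\end{equation}

To show that these are the only invariants, we need the following result of Li and Sun [11], which sharpens the range in a theorem of Borel [2]. Let $G^+\subset SL_j(\ZZ)$ be a congruence subgroup and $W$ a finite-dimensional algebraic representation of $SL_j$. Then for $i\le j-2$ the invariant forms give an isomorphism
\begin{equation}\label{LS}
H^i(SU(j)/SO(j);\RR)\otimes W^{SL_j}\cong H^i(G^+;W\otimes\RR).
\end{equation}
In this range the invariant forms are polynomials in the Borel forms of degrees $5,9,\dots$, which are invariant under all of $GL_j(\RR)$. Now let $G\subset GL_j(\ZZ)$ be a congruence subgroup containing an element of determinant $-1$, and let $W$ be a polynomial representation of $GL_j$. It follows that, for $i\le j-2$, only the summands of $W$ that are odd powers of $\det$ contribute to $H^i(G;W\otimes\det)$.

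\begin{proposition}\label{detect}
Let $n\ge3$. A class in $\Omega_j(\Bsp_k,\Bst_k)$ on which all the $N_g$ vanish has finite order. In particular, the group is torsion if $j<2$ or $k=0$.
\end{proposition}

\begin{proof}
On $\Bsp_k$ we have $w_1(\zeta)=w_1(V_\RR)$. So the dual of the rational bordism group is
$$\mathcal H=H^j(\Bsp_k,\Bst_k;\QQ\otimes\det V).$$
We first show that
\begin{equation}\label{bound}
\dim\mathcal H\le\dim\Sym^{j-2}(\QQ^k),
\end{equation}
where the right hand side is zero for $j<2$.

Let $\mathcal S$ be the set of homomorphisms $\xi:\ZZ^n\to\ZZ/2$ equal to $1$ on the first $k$ basis vectors. Apply Lemma \ref{spin} along the zero section, and replace $\zeta$ by $\zeta\oplus V_\RR$. This gives
$$\Bsp_k\simeq B\mathrm{Spin}\times(E\Gamma_k\times_{\Gamma_k}\mathcal S).$$
If $k\ge1$, then $\Gamma_k$ is transitive on $\mathcal S$. The stabilizer of the element vanishing on $V$ is $U\rtimes G$, where $G=GL(V)$ and $U\subset\Hom(V,\ZZ^k)$ consists of the maps whose coordinates have even sum. If $k=0$, there are two orbits. Each stabilizer $G$ is a congruence subgroup containing an element of determinant $-1$, and we put $U=0$. In either case $H^s(U;\QQ)=\bigwedge^s(V\otimes\QQ^k)$. Here and below, exterior and symmetric powers are taken over $\QQ$.

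By Lemma \ref{standard}, the fiber $\Phi$ of $\Bst_k\to\Bsp_k$ is a torsor under the identity component of $\mathrm{Map}(O,K(\ZZ,3))$. It is connected, and $\pi_r\Phi=H^{3-r}(O;\ZZ)$ for $r=1,2,3$. Therefore
$$H^*(\Phi;\QQ)={\textstyle\bigwedge^*}({\textstyle\bigwedge^2}V)\otimes\Sym^*V\otimes{\textstyle\bigwedge^*}\QQ,$$
with the three kinds of generators in degrees $1$, $2$ and $3$. The monodromy acts through $GL(V)$.

By the Serre spectral sequence, $\dim\mathcal H$ is at most the sum of the dimensions of the groups
$$H^a(\Bsp_k;H^b(\Phi)\otimes\det),\qquad a+b=j-1,\quad b\ge1.$$
Apply the K\"unneth formula and the spectral sequence of $U\rtimes G$. We are left with the groups
$$H^{4e}(B\mathrm{Spin};\QQ)\otimes H^i(G;W\otimes\det),$$
where
$$W={\textstyle\bigwedge^s}(V\otimes\QQ^k)\otimes{\textstyle\bigwedge^{b_1}}({\textstyle\bigwedge^2}V)\otimes\Sym^{b_2}V\otimes{\textstyle\bigwedge^{b_3}}\QQ,$$
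the $b_r$ are not all zero, and
\begin{equation}\label{deg1}
4e+i+s+b_1+2b_2+3b_3=j-1.
\end{equation}
In particular $i\le j-2$, so (\ref{LS}) applies.

The representation $W$ is polynomial of degree $s+2b_1+b_2$, which is less than $2j$. So the only odd power of $\det$ that it can contain is $\det=\bigwedge^jV$, and this requires
\begin{equation}\label{deg2}
s+2b_1+b_2=j.
\end{equation}
A tensor product of irreducible polynomial representations contains $\bigwedge^jV$ only if each factor is an exterior power of $V$, and then the multiplicity is one. The unique copy of $\bigwedge^{2b}V$ in $(\bigwedge^2V)^{\otimes b}$ lies in the symmetric part, so $b_1\le1$. On the other hand, (\ref{deg1}) and (\ref{deg2}) give
$$b_1=1+4e+i+b_2+3b_3 .$$
Hence $b_1=1$, $e=i=b_2=b_3=0$ and $s=j-2$. The multiplicity space of $\bigwedge^sV$ in $\bigwedge^s(V\otimes\QQ^k)$ is $\Sym^s(\QQ^k)$. This proves (\ref{bound}) for $k\ge1$. For $k=0$ we have $s=n-2>0$, so both components contribute zero.

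It remains to show that $N_g\ne0$ whenever $k\ge1$, $j\ge2$ and $g\neq0$. The $N_g$ then span $\mathcal H$ by (\ref{bound}). Let $t\in\ZZ^k$ and let $F$ be a $j$-torus. Let the $a$-th generator of $\pi_1F$ act by the element of $U$ that sends the $a$-th basis vector of $V$ to $2t$ and the other basis vectors to $0$. This gives a closed $\Bsp_k$-manifold with $Z(F)=F\times O$ and
$$c_1(L_i)=\pm2t_i\sum_{a=1}^jx_ay_a .$$
Here $x_a$ and $y_a$ are the standard bases of $H^1(F)$ and $H^1(O)$, and the sign does not depend on $i$. Since $p_1(\tau)=\sum c_1(L_i)^2$, we get
$$N_g(F)=\pm2^{j-1}j!\,(t_1^2+\dots+t_k^2)\,g(t),$$
which is nonzero for suitable $t$.
\end{proof}

\begin{theorem}\label{surgery}
Let $n\ge3$, and let $M$ be a marked spin locally toric $2n$-manifold. Suppose that
\begin{equation}\label{hyp}
\int_Mp_1(M)\,v_1^{\gamma_1}\cdots v_m^{\gamma_m}=0\qquad\text{whenever }\gamma_1+\dots+\gamma_m=n-2 .
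\end{equation}
Then a positive multiple of $M$ is spin bordant to a locally toric string manifold.
\end{theorem}

\begin{proof}
We first describe the modifications that we use. Let $|I|=k$ and $j=n-k$. The interior of $F_I$ has a $\Bsp_k$-structure, and it has a neighborhood in $P$ with normal coordinates $t_i\ge0$, $i\in I$. Consider a surgery on an embedded $S^a\times D^{j-a}$ in this interior, with the $\Bsp_k$-structure extended over its trace. Attach to $P\times[0,1]$ the handle
$$D^{a+1}\times\Bigl\{(y,t)\in\RR^{j-a}\times[0,\infty)^I:\ |y|^2+\sum t_i\le1\Bigr\}$$
along a small neighborhood of $S^a$ in $P\times\{1\}$, and round the attaching corner. The local system and the vectors $\lambda_i$ extend over the handle, with $\{t_i=0\}$ belonging to the $i$-th facet.

The cut of the handle is the disk bundle of $\RR^{j-a}\oplus\bigoplus L_i$ over $Z(D^{a+1})$. So the spin structure and all the classes $v_i$ extend over the resulting bordism. Its other end is again a marked spin locally toric manifold, with the same numbers (\ref{hyp}). The face $F_I$ has undergone the given surgery. All other faces of codimension at least $k$ are unchanged, since the $t_i$ do not all vanish on the remaining new part of the boundary.

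Put $M^{(k)}=\bigcup_{|I|\ge k}M_I$. We prove the following statement by descending induction on $k$.

\smallskip
\noindent $(*_k)$ \emph{After passing to a multiple and making such modifications, the spin structure of $TM$ lifts over $M^{(k)}$ to a string structure that is standard on every fiber of $\pi$.}
\smallskip

The statement $(*_{n+1})$ is empty, and $(*_0)$ proves the theorem. Assume $(*_{k+1})$. Shrinking the coordinates $z_i$ along collars of the facets deforms a neighborhood of $M^{(k+1)}$ into $M^{(k+1)}$, through locally equivariant maps. So the string structure extends to a neighborhood and remains standard on the fibers.

For $|I|=k$, let $F$ be obtained from $F_I$ by removing a thin collar of its boundary, lying in this neighborhood, and smoothing the corners. Then $(F,\partial F)$ defines a class in $\Omega_j(\Bsp_k,\Bst_k)$. By excision and (\ref{hyp}),
$$\pm N_g(F)=\int_{M_I}\tfrac12p_1(M)\,g\bigl((v_i)_{i\in I}\bigr)=\int_M\tfrac12p_1(M)\,g\bigl((v_i)_{i\in I}\bigr)\prod_{i\in I}v_i=0 .$$
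By Proposition \ref{detect} this class has finite order. Replace $M$ by a disjoint union of copies of itself, so that the class is zero for every $I$ with $|I|=k$.

Then $F$ is $\Bsp_k$-bordant, relative to its boundary, to a manifold over which the given $\Bst_k$-structure on $\partial F$ extends. A handle decomposition of this bordism gives a sequence of surgeries in the interior of $F$. We perform the corresponding modifications of $M$. The manifolds $F$ for different $I$ are disjoint, so this can be done for all $I$. The new string structures on the $Z(F)$ agree with the old one along $Z(\partial F)$. Together they prove $(*_k)$.
\end{proof}

The resulting manifold can be made connected without changing its Pontryagin numbers. Discard the components with $\partial P=\emptyset$, whose Pontryagin numbers vanish. The others have $\xi\ne0$. Since $GL_n(\ZZ)$ is transitive on the nonzero $\xi$ and $\Phi$ is connected, their interiors map to a single component of $\Bst_0$. They can therefore be joined by $0$-surgeries that preserve the string structure.

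\section{Bordism classes and Witten genera}

We identify $\Omega_*^{\mathrm{String}}\otimes\QQ$ with the subring of $\Omega_*^{SO}\otimes\QQ$ on which all Pontryagin numbers containing $p_1$ vanish.

\begin{lemma}\label{span}
The kernel of $\varphi$ in $\Omega_{*}^{SO}\otimes\QQ$ is spanned by spin quasitoric manifolds.
\end{lemma}

\begin{proof}
By Ochanine's theorem [14], the kernel is spanned by the projective bundles $\CC P(E)$ of complex bundles $E\to B$ of even rank over closed oriented manifolds. Rationally, the oriented bordism of $BU(r)$ is spanned by sums of line bundles over products of complex projective spaces. So we may assume that $(B,E)$ is of this form. Then $\CC P(E)$ is a smooth projective toric variety, and hence quasitoric.

Fix $B$ and the rank. The Pontryagin numbers of $\CC P(E)$ are polynomials in the Chern classes of the line bundles. Since the rank is even, $\CC P(E)$ is spin exactly when $c_1(E)\equiv w_2(B)\pmod 2$. This condition defines a Zariski dense set of Chern classes. So a Pontryagin number that vanishes on the spin examples vanishes on all of them.
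\end{proof}

\begin{theorem}\label{main}
Let $x\in\Omega_{4l}^{\mathrm{String}}\otimes\QQ$ be nonzero, $l\ge1$. The following are equivalent:

1) a positive multiple of $x$ is represented by a connected locally toric string manifold;

2) $\varphi(x)=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{vanish}, 1) implies 2). Assume 2). Since $\Omega_4^{\mathrm{String}}\otimes\QQ=0$, we have $n=2l\ge4$. By Lemma \ref{span}, a positive multiple of $x$ is the oriented bordism class of a disjoint union $M_0$ of spin quasitoric manifolds, suitably oriented. Mark $M_0$ in any way, with facets $F_1,\dots,F_m$.

The group $\{\pm1\}^m\rtimes S_m$ acts on markings by permuting the indices and changing the signs of the $\lambda_i$. It acts on the $v_i$ in the same way. Let $M$ be the disjoint union of one copy of $M_0$ for each element of this group, with the same orientation and the transformed marking. Then each number in (\ref{hyp}) equals $\int_{M_0}p_1\cdot h$, where $h$ is a symmetric polynomial in $v_1^2,\dots,v_m^2$. By (\ref{DJ}), $h$ is a polynomial in the Pontryagin classes of $M_0$. So this number vanishes, because $x$ is a string class. Theorem \ref{surgery} and the paragraph following it now give 1).
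\end{proof}

Let us compute the Witten genera of these classes. Recall that the Witten genus is
$$\varphi_W(M)=\int_M\widehat A(M)\operatorname{ch}\Bigl(\bigotimes_{r\ge1}S_{q^r}(\widetilde T)\Bigr),\qquad \widetilde T=T_\CC M-\dim M.$$
On string classes it takes values in $\QQ[E_4,E_6]$ and agrees with the genus of $x/\sigma(x)$. Here $\sigma$ is the Weierstrass function of the lattice with $g_2=E_4/12$ and $g_3=-E_6/216$ (cf. [7, 22]). We have
$$g_2^3-27g_3^2=\Delta=q\prod_{r\ge1}(1-q^r)^{24}.$$

\begin{theorem}\label{witten}
A modular form in $\QQ[E_4,E_6]$ of positive weight has a nonzero multiple which is the Witten genus of a connected locally toric string manifold if and only if it is divisible by $\Delta^2$. Hence such manifolds with nonzero Witten genus exist exactly in the dimensions $48$ and $4l\geq56$.
\end{theorem}

\begin{proof}
Suppose that $\varphi(M)=0$. One expansion of the elliptic genus is (cf. [7, 8])
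$$\int_M\widehat A(M)\operatorname{ch}\Bigl(\bigotimes_{r\ge1}S_{q^r}(\widetilde T)\otimes\bigotimes_{r\ge1}\Lambda_{-q^{r-1/2}}(\widetilde T)\Bigr)=\widehat A(M)-\widehat A(M,\widetilde T)\,q^{1/2}+\cdots,$$
where the coefficients on the right are the indices of the twisted Dirac operators. So both displayed coefficients vanish. Since $\varphi_W(M)=\widehat A(M)+\widehat A(M,\widetilde T)\,q+O(q^2)$, the form $\varphi_W(M)$ is divisible by $\Delta^2$. With Theorem \ref{vanish}, this proves the necessity.

For the converse, the zero form is the Witten genus of a sphere, which is locally toric. For the other forms we use coordinates on the space of genera. Given a characteristic series $x/f(x)$ with $f$ odd, write
$$-(\log f)''=x^{-2}+\sum_{r\ge1}a_rx^{2r-2}.$$
The genus of $M$ is then $\int_M\exp\sum_r a_rs_r/(2r(2r-1))$, where $s_r$ is the $r$-th power sum of the Pontryagin roots. This identifies $\Omega_*^{SO}\otimes\QQ$ with $\QQ[a_1,a_2,\dots]$, where $a_r$ has dimension $4r$. The string subring is $\QQ[a_2,a_3,\dots]$. Define string classes of dimensions $8$, $12$ and $16$ by
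$$\alpha=\tfrac53a_2,\qquad\beta=\tfrac72a_3,\qquad\gamma=\tfrac1{50}(9\alpha^2-75a_4).$$

For the Witten genus, $-(\log\sigma)''=\wp=x^{-2}+c_2x^2+c_3x^4+c_4x^6+\cdots$, with $c_2=g_2/20$, $c_3=g_3/28$ and $c_4=c_2^2/3$. Hence
\begin{equation}\label{W}
\varphi_W(\alpha)=\frac{g_2}{12},\qquad\varphi_W(\beta)=\frac{g_3}{8},\qquad\varphi_W(\gamma)=0.
\end{equation}

For the elliptic genus, put $X=f^{-2}$ and $d=2\delta/3$. By (\ref{ell}),
$$-(\log f)''=X-\varepsilon/X,\qquad X'^2=4X^3-12dX^2+4\varepsilon X.$$
So $X-d$ is a Weierstrass function with $c_2=(3d^2-\varepsilon)/5$, $c_3=(2d^3-\varepsilon d)/7$ and $c_4=c_2^2/3$. Also $1/X=x^2-dx^4+(d^2-c_2)x^6+\cdots$. It follows that
$$\varphi(a_2)=\frac{3(d^2-2\varepsilon)}5,\quad\varphi(a_3)=\frac{2d(d^2+3\varepsilon)}7,\quad\varphi(a_4)=\frac{9d^4-36d^2\varepsilon-14\varepsilon^2}{75},$$
and therefore
$$\varphi(\alpha)=d^2-2\varepsilon,\qquad\varphi(\beta)=d(d^2+3\varepsilon),\qquad\varphi(\gamma)=\varepsilon^2 .$$
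Thus $\varphi(\beta)^2=(\varphi(\alpha)+2\varepsilon)(\varphi(\alpha)+5\varepsilon)^2$, which can be rewritten as
$$\varphi(\beta^2-\alpha^3-45\alpha\gamma)=\varepsilon\,\varphi(12\alpha^2+50\gamma).$$
Squaring, we see that the $48$-dimensional string class
\begin{equation}\label{x48}
x_{48}=(\beta^2-\alpha^3-45\alpha\gamma)^2-\gamma\,(12\alpha^2+50\gamma)^2
\end{equation}
has zero elliptic genus. By (\ref{W}),
$$\varphi_W(x_{48})=\Bigl(\frac{g_3^2}{64}-\frac{g_2^3}{1728}\Bigr)^2=\frac{\Delta^2}{1728^2}.$$
The products of $x_{48}$ with polynomials in $\alpha$ and $\beta$ have zero elliptic genus, and their Witten genera give all multiples of $\Delta^2$. Theorem \ref{main} completes the proof.
\end{proof}

\section{Some discussions on global actions}

Suppose that an $n$-torus acts effectively on a closed connected string $2n$-manifold with a fixed point. Then some circle has a fixed component of codimension $2$, so the elliptic genus vanishes. The first part of the proof of Theorem \ref{witten} shows that the Witten genus is divisible by $\Delta^2$. In particular, the vanishing predicted in [19] for string quasitoric manifolds holds below dimension $48$ and in dimension $52$.

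In the other dimensions, Theorems \ref{main} and \ref{witten} show that the local structure of the action imposes no further rational condition. A proof of the predicted vanishing would have to use that the torus acts globally. We have not been able to remove the monodromy from our examples. It enters in Proposition \ref{detect}, where the groups $GL(V)$ eliminate all obstructions except the numbers (\ref{Ng}). Without them, further obstruction groups built from the exterior powers of $\bigwedge^2V$ remain. We do not know whether a nonzero multiple of the class (\ref{x48}) contains a quasitoric string manifold. For background on the vanishing problems considered here we refer to [17].

\end{document}
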